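\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
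\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Graded-simple Lie algebras with a finite-dimensional component]{Graded-simple Lie algebras with a finite-dimensional homogeneous component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A central simple Lie algebra graded by a finite abelian group $G$ is shown to be finite-dimensional as soon as its neutral component is, with a bound depending only on $|G|$ and the dimension of that component. It is also finite-dimensional if the support generates $G$, the neutral component satisfies a polynomial identity, and any one component is finite-dimensional. Finite generation is not assumed. The characteristic is $0$ or at least $\max\{5,\exp G\}$, and for the second statement the bound $\exp G$ is sharp. The corresponding graded-central-simple Lie algebras are cocycle twisted loop algebras of finite-dimensional ones.
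\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Every graded-central-simple algebra is a cocycle twist of a loop algebra of a central simple algebra $\cA$, graded by a quotient $\overline G$ of the grading group. This was proved by Elduque \cite{E}, after the case of split centroid had been settled in \cite{ABFP}. For Lie algebras, the description becomes a classification tool when $\cA$ is finite-dimensional, because the theory in \cite{EK} is then available. It gives no way of deciding when this happens.

Our aim is to prove that, for finite $\overline G$, one homogeneous component decides the matter. \emph{If the characteristic is $0$ or at least $\max\{5,\exp\overline G\}$ and the neutral component has finite dimension $m$, then $\dim\cA$ is finite and bounded in terms of $|\overline G|$ and $m$.} Any other component may be used instead, provided the support generates the group and the neutral component satisfies a polynomial identity (Theorem \ref{th:main}). One consequence does not mention gradings: in any characteristic other than $2$ and $3$, a central simple Lie algebra is finite-dimensional if it has finitely many commuting algebraic derivations with finite-dimensional common kernel.

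For finite cyclic groups there are classical results. A graded Lie algebra with zero neutral component is then solvable (Kreknin \cite{Kr}), and one with finite-dimensional neutral component has a solvable ideal of bounded codimension (Makarenko and Khukhro \cite{MK}, see also \cite{Mak}). Both statements fail for $C_2\times C_2$, as is seen by tensoring the Pauli grading on $\mathfrak{sl}_2$ with a polynomial algebra. In a different direction, Zelmanov \cite{Z} described the simple Lie algebras with a nontrivial $\ZZ$-grading supported in $[-r,r]$, in characteristic $0$ or at least $4r+1$. For algebras with an identity we obtain finite dimensionality from a gap in a grading by any finite abelian group, and without Jordan theory.

\smallskip

The ground field is $\FF$ and algebras may have any dimension. Groups are abelian and written multiplicatively, with neutral element $e$. The \emph{support} of a grading $\cL=\bigoplus_{g\in G}\cL_g$ consists of the $g$ with $\cL_g\ne0$. We call $\cL$ \emph{graded-simple} if $[\cL,\cL]\neq0$ and its only graded ideals are $0$ and $\cL$. Its centroid is then graded, with support a subgroup of $G$, and $\cL$ is \emph{graded-central-simple} if the neutral component of the centroid is $\FF1$. Long commutators are left-normed. The universal enveloping algebra is denoted by $U(\cL)$, and $U_j$ is the span of the products of at most $j$ elements of $\cL$.

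\medskip

Section \ref{se:identities} collects known facts on polynomial identities. It contains our only use of the classification of the finite-dimensional simple Lie algebras. Section \ref{se:walks} gives a procedure for shortening products of homogeneous elements, which is applied in Section \ref{se:codim} to obtain the bound for finite-dimensional algebras. In Section \ref{se:length} a counting argument shows that a simple associative algebra spanned by short products of elements of a Lie algebra with an identity is locally finite over its centroid. This allows us to approximate an arbitrary algebra by finite-dimensional ones, and to prove the main theorem, in Section \ref{se:main}. Applications and the sharpness of the restriction on the characteristic are discussed in Section \ref{se:modular}.

\section{Polynomial identities}\label{se:identities}

By an \emph{identity} we mean a nonzero multilinear Lie polynomial that vanishes on the algebra. Identities pass to subalgebras, quotients and scalar extensions.

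\subsection{Codimensions}
Let $\rho$ be a Lie homomorphism from $\cH$ to an associative algebra. Denote by $c_k(\rho)$ the dimension of the span of the $k!$ maps
\[
(x_1,\dots,x_k)\mapsto\rho(x_{\sigma(1)})\cdots\rho(x_{\sigma(k)}).
\]
The next result combines a theorem of Bahturin and Zaicev \cite{BZ} with the growth estimate of Grishkov and Razmyslov \cite{Gr,R}. We include the argument, since we need bounds independent of the field.

\begin{proposition}\label{pr:codim}
Let $\cH$ be a Lie algebra graded by a finite group $G$, such that $\cH_e$ satisfies an identity of degree $d$. There are numbers $\gamma_k$, depending only on $d$ and $|G|$, with $c_k(\rho)\le\gamma_k$ for all $\rho$ and $(\gamma_k/k!)^{1/k}\to0$. In particular, for some $k$ depending only on $d$ and $|G|$, $\cH$ satisfies an identity
\begin{equation}\label{eq:identity}
\sum_{\sigma\in S_k}\alpha_\sigma\,\ad x_{\sigma(1)}\cdots\ad x_{\sigma(k)}(x_0)=0,\qquad \alpha_{\mathrm{id}}=1.
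\end{equation}
\end{proposition}

\begin{proof}
Fix the degrees of homogeneous variables $x_1<\dots<x_k$, and order the multilinear words lexicographically. Call a word \emph{$r$-reducible} if it has consecutive nonempty factors $w_1,\dots,w_r$, each beginning with its largest letter, and these first letters decrease.

Let $r=d|G|$. In an $r$-reducible word, $d+1$ of the products $w_1\cdots w_i$, $0\le i\le r$, have the same degree. Merging factors, we find $w_1,\dots,w_d$ as above, all of degree $e$. The commutator $y_i$ of the letters of $w_i$ takes values in $\cH_e$, and equals $w_i$ plus a combination of smaller words. The identity of $\cH_e$ expresses $y_1\cdots y_d$ through the products of the $y_i$ in the other orders, and these involve only words smaller than $w_1\cdots w_d$. Hence $c_k(\rho)\le\gamma_k:=|G|^ka_r(k)$, where $a_r(k)$ is the number of words that are not $r$-reducible.

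If $ux_kv$ is not $r$-reducible, then $u$ is not $r$-reducible and $v$ is not $(r-1)$-reducible. So the series $F_r=\sum_k a_r(k)z^k/k!$ satisfy $F_1=1$ and $F_r'\le F_rF_{r-1}$ coefficientwise. Thus $F_r$ is majorized by $\exp\int_0^zF_{r-1}$, and is entire by induction. For the last assertion take $\rho=\ad$ and $k$ with $\gamma_k<k!$.
\end{proof}

\begin{lemma}\label{le:constants}
Let $\rho$ be the inclusion of a Lie subalgebra $\cH$ in an associative algebra $\cQ$, let $Z\subseteq\cH$ be finite, and let $\kappa$ be a positive integer. Consider the maps $\cH^k\to\cQ$ given by products, in any order, of $x_1,\dots,x_k$ (once each) and at most $\kappa k$ factors from $Z$. They span a space of dimension at most $(|Z|+2)^{(\kappa+1)k}c_k(\rho)$.
\end{lemma}

\begin{proof}
Using $zx=xz+[z,x]$, each product is a sum of terms
\[
(u_{\sigma(1)}\cdot x_{\sigma(1)})\cdots(u_{\sigma(k)}\cdot x_{\sigma(k)})\,u_0,
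\]
where $u_0,\dots,u_k$ are words in $Z$ of total length at most $\kappa k$, and the dot is the adjoint action. There are at most $(|Z|+2)^{(\kappa+1)k}$ tuples $(u_0,\dots,u_k)$, and each contributes at most $c_k(\rho)$ to the dimension.
\end{proof}

\subsection{Finite-dimensional simple Lie algebras}
Over an algebraically closed field of characteristic different from $2$ and $3$, every finite-dimensional simple Lie algebra is classical (exceptional types included), a filtered algebra of Cartan type, or a Melikian algebra \cite{PS}. A Melikian algebra has a subalgebra of codimension $5$. An algebra of Cartan type in $r$ variables has a subalgebra of codimension $r$, which has $\mathfrak{sl}_r$ or $\mathfrak{sp}_{2\lfloor r/2\rfloor}$ as a subquotient (see \cite{St}).

\begin{lemma}\label{le:classification}
If one of these algebras satisfies \eqref{eq:identity}, then it has a proper subalgebra whose codimension is bounded in terms of $k$.
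\end{lemma}

\begin{proof}
The strictly upper triangular matrices of order $k+2$ do not satisfy \eqref{eq:identity}: take $x_i=E_{i,i+1}$ for $1\le i\le k$ and $x_0=E_{k+1,k+2}$. This bounds the number of variables for the Cartan types. It also bounds the rank for the classical types, where the zero subalgebra will do.
\end{proof}

\section{Words and walks}\label{se:walks}

In this section and the next, $G$ is a finite abelian group of exponent $n$, and
\begin{equation}\label{eq:char}
\chr\FF=0\quad\text{or}\quad\chr\FF\ge n.
\end{equation}
Let $\cH$ be a $G$-graded Lie algebra.

\begin{df}
Let $K$ be a subgroup of $G$. A subspace of $\cH$ is \emph{$K$-admissible} if it is either $\cH_g$ with $g\notin K$, or $[x,\cH_g]$ with $g\notin K$, $x\in\cH_{g'}$ and $gg'\in K$.
\end{df}

\begin{lemma}\label{le:admissible}
Put $\cM=\bigoplus_{g\notin K}\cH_g$.
\begin{enumerate}
\item If $\cH$ is graded-simple and $\cM\ne0$, then $\cH=\cM+[\cM,\cM]$. In particular, $\cH$ is a sum of $K$-admissible subspaces.
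\item If $\cH$ is generated by finitely many homogeneous elements of $\cM$, then it is a sum of finitely many $K$-admissible subspaces.
\end{enumerate}
\end{lemma}

\begin{proof}
The components with degree in $K$ normalize $\cM$, so $\cM+[\cM,\cM]$ is a graded ideal. This gives (1). If $x_1,\dots,x_r$ are generators as in (2), then $\cH=\sum_i\FF x_i+\sum_{i,g}[x_i,\cH_g]$, and each $[x_i,\cH_g]$ is admissible or lies in $\cM$.
\end{proof}

A \emph{word} of length $l$ is a product $x_1\cdots x_l$ in $U(\cH)$ of letters $x_i\in\cH_{g_i}$. Given a starting point $h\in G$, the word \emph{visits} the points
\[
h,\ hg_1,\ hg_1g_2,\ \dots,\ hg_1\cdots g_l.
\]
With $h$ fixed, let $W_l(E)$ be the span of the words of length at most $l$ that visit every point of the subset $E\subseteq G$. The next result says that a long word can be shortened, modulo words that visit more points.

\begin{proposition}\label{pr:rewriting}
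Let $\emptyset\ne E\subseteq G$ and $K=\{g\in G\mid Eg=E\}$. Assume that $\cH=\cP+\cB_1+\dots+\cB_r$, where $\cP$ is a graded subalgebra and the $\cB_i$ are $K$-admissible. Put $N=(|G|+1)(r+|G|)n$. Then, for any starting point and any $l\ge N$,
\[
W_l(E)\subseteq W_{l-1}(E)U(\cP)+\sum_{E'\supsetneq E}W_{l+n}(E').
\]
\end{proposition}

\begin{proof}
Let $w$ be a word of length $l$ that visits $E$. We use induction on the number of its letters with degree in $K$. By linearity, we may assume that each letter lies in one of the subspaces $\cB_i$ or $\cP_g$.

Cut $w$ at one visit to each point of $E$. This gives at most $|G|+1$ blocks, so some block has $n$ letters in the same subspace. Interchanging adjacent letters of a block changes $w$ by an element of $W_{l-1}(E)$. We may therefore assume that $w=w'uw''$, where $u$ is the product of these $n$ letters. Since $u$ has degree $e$, the word $w'w''$ still visits $E$.

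Moving $u$ across a letter $z$ of $w'w''$ changes $w$ by a combination of words in which $z$ is replaced by a word of length $n$ and of the same degree. These lie in $W_{l-1}(E)$. So $u$ may be inserted at any position of $w'w''$.

If the letters of $u$ are in $\cP$, insert $u$ at the right end. Otherwise they are in $\cH_g$ or in $[x,\cH_g]$, with $g\notin K$. Choose $a\in E$ with $ag\notin E$, so that $agK\cap E=\emptyset$, and insert $u$ at a visit to $a$. If the letters are in $\cH_g$, the resulting word visits $E\cup\{ag\}$, and we are done.

There remains the case $u=[x,m_1]\cdots[x,m_n]$, with $m_i\in\cH_g$ and $x\in\cH_{g'}$, $gg'\in K$. Computing $(\ad x)^{n-1}(m_1\cdots m_{n-1})$ in two ways gives
\begin{multline*}
\sum_{i=0}^{n-1}\pm\binom{n-1}{i}x^i\,m_1\cdots m_{n-1}\,x^{n-1-i}\\
=(n-1)!\,[x,m_1]\cdots[x,m_{n-1}]+v.
\end{multline*}
Here $v$ is a sum of words of length $n-1$, each having some $m_i$ as a letter. All the words in this formula have the same degree, and $(n-1)!\ne0$ by \eqref{eq:char}. Use it to replace the first $n-1$ letters of $u$.

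The words coming from $v$ have fewer letters with degree in $K$, so induction applies to them. The word coming from the $i$th term on the left has length $l+n-1$. It visits $E$ and the points $a(g')^ig^j$, $0\le j<n$. One of these points lies in $agK$, hence outside $E$.
\end{proof}

\section{Subalgebras of finite codimension}\label{se:codim}

We first apply Proposition \ref{pr:rewriting} to the dual of the usual filtration attached to a subalgebra.

\begin{proposition}\label{pr:height}
Let $\cS$ be a $G$-graded-simple Lie algebra whose support generates $G$. Assume that $\dim\cS_t\le m$ for some $t\in G$, and that $\cS$ has a proper graded subalgebra $\cP$ of finite codimension $c$. Then $\dim\cS$ is bounded in terms of $|G|$, $m$ and $c$.
\end{proposition}

\begin{proof}
The dual $\cS^*$ is a graded right $U(\cS)$-module, with $\mu x=\mu\circ\ad x$ and $(\cS^*)_g=(\cS_{g^{-1}})^*$. Let $\Lambda_0$ be the annihilator of $\cP$ and $\Lambda_j=\Lambda_0U_j$. These subspaces are graded and $\cP$-invariant, and $\dim\Lambda_j\le c\binom{c+j}{c}$ by the Poincar\'e--Birkhoff--Witt theorem.

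By Lemma \ref{le:admissible}, for every proper subgroup $K$ the algebra $\cS$ is the sum of $\cP$ and $c$ subspaces that are $K$-admissible. Let $N$ be the number in Proposition \ref{pr:rewriting} for $r=c$, and put $\Delta=n|G|$ and $s=t^{-1}$. The dimension of $(\Lambda_j)_s$ is nondecreasing in $j$ and at most $m$, so it is constant on one of $m+1$ consecutive intervals of length $N+2\Delta$. Hence there is $j\ge\Delta$ with
\begin{equation}\label{eq:window}
(\Lambda_{j+N+\Delta})_s=(\Lambda_{j-\Delta})_s,\qquad j+N\le(m+1)(N+2\Delta).
\end{equation}

Take $\mu\in(\Lambda_j)_h$ and use $h$ as the starting point. We claim that, for nonempty $E\subseteq G$,
\begin{equation}\label{eq:claim}
\mu W_l(E)\subseteq\Lambda_{j+N-1}\quad\text{whenever } l\le N+n(|E|-1).
\end{equation}
Note that $l\le N+\Delta-1$ here. If $s\in E$, a word that visits $E$ has the form $w'w''$ with $\mu w'$ of degree $s$. Then $\mu w'\in\Lambda_{j-\Delta}$ by \eqref{eq:window}, and \eqref{eq:claim} follows. If $s\notin E$, the stabilizer of $E$ is a proper subgroup. The claim is trivial for $l<N$. For $l\ge N$ it follows from Proposition \ref{pr:rewriting}, by descending induction on $|E|$ and ascending induction on $l$, because $\Lambda_{j+N-1}$ is $\cP$-invariant.

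Taking $E=\{h\}$ and $l=N$ we get $\Lambda_{j+N}=\Lambda_{j+N-1}$. This is therefore a nonzero graded submodule. Its annihilator in $\cS$ is a proper graded ideal, so it is zero, and $\dim\cS=\dim\Lambda_{j+N}$.
\end{proof}

\begin{corollary}\label{co:finite}
There is a number $D=D(|G|,m,d)$ with the following property. Let $\cS$ be a finite-dimensional $G$-graded-simple Lie algebra over an algebraically closed field of characteristic $0$ or at least $\max\{5,n\}$. If $\cS_e$ satisfies an identity of degree $d$, and $\dim\cS_t\le m$ for some $t$ in the subgroup generated by the support, then $\dim\cS\le D$.
\end{corollary}

\begin{proof}
We may assume that the support generates $G$. Being perfect, $\cS$ has a simple quotient. By Proposition \ref{pr:codim} and Lemma \ref{le:classification} this quotient, and hence $\cS$, has a proper subalgebra of bounded codimension $c$. If $\cP'$ is such a subalgebra of $\cS$, then $\bigoplus_g(\cP'\cap\cS_g)$ is a proper graded subalgebra of codimension at most $c|G|$. Now apply Proposition \ref{pr:height}.
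\end{proof}

\section{Simple algebras spanned by short products}\label{se:length}

No gradings appear in this section, and $\FF$ is arbitrary.

\subsection{Decomposable maps}
Let $\KK$ be an extension field of $\FF$, let $\cH$ be a vector space over $\FF$, and let $V$ be one over $\KK$. Given a finite set $I$ and $S\subseteq I$, write $x_S$ for the variables indexed by $S$. An $\FF$-multilinear map $f:\cH^I\to V$ is \emph{decomposable} if it is a finite sum of maps
\[
\varphi(x_S)\,h(x_{I\setminus S}),\qquad\emptyset\ne S\subseteq I,
\]
where $\varphi$ and $h$ are multilinear, with values in $\KK$ and $V$ respectively. (This is a variant of finite partition rank for tensors.) For $I=\emptyset$ only $0$ is decomposable. A \emph{slice} of $f$ is a map obtained by fixing the values of at least one variable. Spans and linear independence are taken over $\KK$.

\begin{lemma}\label{le:decomposable}
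\begin{enumerate}
\item The values of a decomposable map lie in the span of the values of finitely many of its slices.
\item Let $g_1,\dots,g_s:\cH^k\to V$ be multilinear maps, linearly independent modulo decomposable maps, and let $|I|=2k$. Then the maps
\[
g_i(x_S)\otimes g_{i'}(x_{I\setminus S}):\cH^I\to V\otimes_\KK V,\qquad |S|=k,\quad 1\le i,i'\le s,
\]
are linearly independent modulo decomposable maps.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $f=\sum_S\sum_i\varphi_{S,i}(x_S)h_{S,i}(x_{I\setminus S})$, with the $\varphi_{S,i}$ linearly independent for each $S$. Choose $S$ of least size among the sets that occur. Choose finitely many $\xi\in\cH^S$ on which the $\varphi_{S,i}$ remain independent, and factor out of $V$ the span of the values of the slices $f(\xi,\cdot)$. Substitute $x_S=\xi$ and solve for the $h_{S,i}$. Each becomes a sum of terms $\varphi'(x_{S'\setminus S})h'$, where $S'$ runs over the other sets that occur. We obtain an expression for $f$ in which $S$ has been replaced by strictly larger sets $S\cup S'$. After finitely many such steps $f$ becomes zero.

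For (2), suppose that
\[
\sum_{S,i,i'}\gamma_{S,i,i'}\,g_i(x_S)\otimes g_{i'}(x_{I\setminus S})=\sum\varphi(x_J)h(x_{I\setminus J}),
\]
with all $J$ nonempty. Fix $S$ and $i$. Let $\varepsilon$ be a linear functional on the multilinear maps $\cH^S\to V$ that kills the decomposable maps and satisfies $\varepsilon(g_{i'})=\delta_{ii'}$. Fix $x_{I\setminus S}$ and $\lambda\in V^*$, and apply $1\otimes\lambda$ and then $\varepsilon$ to both sides.

On the left, the terms with $S'\ne S$ disappear, since their second factor becomes a form in the variables $x_{S\setminus S'}$. On the right, the terms with $J\cap S\ne\emptyset$ disappear. What remains, as $\lambda$ varies, says that $\sum_{i'}\gamma_{S,i,i'}g_{i'}(x_{I\setminus S})$ is decomposable as a map into $V^{**}$. Composing with a linear retraction $V^{**}\to V$, we conclude that all $\gamma_{S,i,i'}$ vanish.
\end{proof}

\subsection{Local finiteness}
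The conclusion of the next theorem resembles that of Martindale's theorem \cite{Mar}, although the identity is only assumed on a Lie subalgebra.

\begin{theorem}\label{th:length}
Let $\cQ$ be an associative algebra generated by a Lie subalgebra $\cH$ that satisfies an identity. Let $\cT$ be an ideal of $\cQ$ that is simple as an algebra. If, for some $N$, $\cT$ lies in the span of the products of at most $N$ elements of $\cH$, then $\cT$ is locally finite-dimensional over its centroid.
\end{theorem}

\begin{proof}
Let $\KK$ be the centroid of $\cT$, which is a field. For $t=\sum a_i\otimes b_i\in\cT\otimes_\KK\cT$ and $z\in\cT$, put $t(z)=\sum a_izb_i$. If $t\ne0$, there are nonzero $a',b'\in\cT$ and finitely many $c_j\in\cT$ such that
\begin{equation}\label{eq:density}
a'\cT b'\subseteq\sum_jc_j\,t(\cT).
\end{equation}
Indeed, take the $a_i$ independent and $b_1\ne0$. The density theorem gives $c_j,d_j\in\cT$ with $\sum_jc_ja_id_j=\delta_{i1}a_1$, and then $\sum_jc_jt(d_jz)=a_1zb_1$.

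A \emph{monomial} of degree $k$ is a map $\cH^k\to\cT$ of the form $c_0x_{\sigma(1)}c_1\cdots x_{\sigma(k)}c_k$, with $c_0\in\cT$ and the other $c_i$ in the unital hull of $\cQ$. Say that a subspace of $\cT$ has \emph{level at most $k$} if it lies in the $\KK$-span of the values of finitely many monomials of degree at most $k$. By hypothesis, every $a\cT b$ with $a,b\in\cT$ has level at most $N$. Choose nonzero $a,b$ for which the level $\ell$ of $a\cT b$ is minimal.

If $\ell=0$, then $a\cT b$ is finite-dimensional over $\KK$. Since $\cT=\cT a\cT=\cT b\cT$, so is $u\cT v$ for all $u,v\in\cT$. The subalgebra generated by finitely many elements $u_i$ lies in the span of the $u_i$, the $u_iu_j$ and the $u_i\cT u_j$, so the theorem follows. We now assume $\ell\ge1$ and reach a contradiction.

Choose finitely many monomials of degree at most $\ell$ whose values span a space containing $a\cT b$, and let $p_1,\dots,p_r$ be those of degree $\ell$. Let $\Theta(t)$ be the $r$-tuple of the classes of the maps $t\circ p_\alpha$ modulo decomposable maps. Define a linear map $\omega$ on $\cT\otimes_\KK\cT$ by $\omega(u\otimes v)=ua\otimes bv$. If $\Theta(t)=0$, then $\omega(t)(\cT)=t(a\cT b)$ has level less than $\ell$ by Lemma \ref{le:decomposable}(1). By \eqref{eq:density} and the minimality of $\ell$, this forces $\omega(t)=0$. Therefore
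\begin{equation}\label{eq:factor}
\omega=\nu\circ\Theta\quad\text{for some $\KK$-linear map }\nu.
\end{equation}

Put $k_j=(2^j-1)\ell$. For each $j$ we construct $s_j$ monomials $f_i$ of degree $k_j$ such that the maps $bf_ia$ are linearly independent modulo decomposable maps, with
\begin{equation}\label{eq:recursion}
s_0=1,\qquad s_{j+1}\ge\frac1r\binom{2k_j}{k_j}s_j^2.
\end{equation}
For $j=0$ take a constant $c\in\cT$ with $bca\ne0$. Given the $f_i$ at stage $j$, let $|I|=2k_j$ and consider the monomials
\begin{equation}\label{eq:new}
f_i(x_S)\,p_\alpha(y)\,f_{i'}(x_{I\setminus S}),\qquad |S|=k_j,
\end{equation}
of degree $k_{j+1}$, where $y$ stands for $\ell$ new variables. For scalars $\gamma_{S,i,i'}\in\KK$ put
\[
t(x)=\sum\gamma_{S,i,i'}\,bf_i(x_S)\otimes f_{i'}(x_{I\setminus S})a.
\]
Suppose that $(x,y)\mapsto t(x)\bigl(p_\alpha(y)\bigr)$ is decomposable for every $\alpha$. In such a decomposition, a summand whose form $\varphi$ involves one of the variables $y$ is decomposable in $y$ for each fixed $x$. It contributes nothing to $\Theta(t(x))$. In the other summands $\varphi$ involves only variables $x$. So $x\mapsto\Theta(t(x))$ is decomposable, and by \eqref{eq:factor} so is
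\[
\omega(t(x))=\sum\gamma_{S,i,i'}\,bf_i(x_S)a\otimes bf_{i'}(x_{I\setminus S})a.
\]
By Lemma \ref{le:decomposable}(2), all $\gamma_{S,i,i'}$ vanish.

We have thus embedded a space of dimension $\binom{2k_j}{k_j}s_j^2$ in a direct sum of $r$ spaces. The $\alpha$th one is spanned, modulo decomposable maps, by the maps $bfa$ with $f$ as in \eqref{eq:new}. Choosing the $\alpha$ for which this space is largest, and a basis among these maps, completes the construction.

By \eqref{eq:recursion}, the numbers $\theta_j=s_j/k_j!$ satisfy $\theta_{j+1}\ge\theta_j^2/(rk_{j+1}^{\ell})$. Hence
\[
2^{-j}\log\theta_j\ge-\sum_{i\ge1}2^{-i}\log(rk_i^\ell)>-\infty.
\]
As $k_j\ge2^{j-1}$ for $j\geq 1$, there is $\delta>0$ with $s_j\ge\delta^{k_j}k_j!$ for all $j\ge1$.

On the other hand, each monomial at stage $j$ is a product of $2^j$ copies of $c$ and $2^j-1$ of the $p_\alpha$. Only finitely many constants are involved, and they are polynomials over $\FF$ in a finite subset $Z$ of $\cH$. So for $j\ge1$ these monomials, which are independent over $\FF$, lie in the space of Lemma \ref{le:constants}, with $k=k_j$ and with $Z$ and $\kappa$ independent of $j$. Proposition \ref{pr:codim}, for the trivial group, now gives $(s_j/k_j!)^{1/k_j}\to0$, a contradiction.
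\end{proof}

\section{Graded-central-simple Lie algebras}\label{se:main}

Two more steps are needed. The first produces finite-dimensional quotients of finitely generated subalgebras. The second extracts graded-simple sections from them. In both, $G$ is finite of exponent $n$ and \eqref{eq:char} holds.

\begin{proposition}\label{pr:residual}
Let $\cL$ be a simple Lie algebra with a $G$-grading whose support generates $G$. Assume that $\cL_e$ satisfies an identity and that $\cL_s$ is finite-dimensional for some $s\in G$. Let $\cL'$ be a finitely generated subalgebra and $0\ne y\in\cL'$. Then there is a homomorphism $\psi$, from $\cL'$ to a Lie algebra of finite dimension over an extension field of $\FF$, with $\psi(y)\neq0$.
\end{proposition}

\begin{proof}
Identify $\cL$ with $\ad\cL$, and let $\cA$ be the associative algebra it generates. The operators of finite rank form a locally finite-dimensional ideal $\cA_0$ of $\cA$. If $\cL\subseteq\cA_0$, then $\cL'$ is finite-dimensional and we are done.

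Otherwise $\cL\cap\cA_0=0$. Let $\cR$ be the quotient of $\cA$ by an ideal that is maximal among those that contain $\cA_0$ and do not contain $y$. Since $\cL$ is simple, $y$ generates $\cA$ as an ideal and $\cA^2=\cA$. So $\cR$ is a simple algebra, and $\cL$ embeds in it.

A word that visits every point of $G$ acts on each $\cL_g$ through a map that factors through $\cL_s$. It has finite rank, so it vanishes in $\cR$. Among the nonempty words that are nonzero in $\cR$, choose $w_0$ visiting as many points as possible, and let $E$ be the set it visits from $e$. Then $E\ne G$, so the stabilizer $K$ of $E$ is a proper subgroup.

By the simplicity of $\cR$,
\[
y\in\cR w_0\cR,\qquad y\in(\cR y\cR)^2,\qquad\cL'\subseteq\cR y\cR.
\]
Only finitely many elements of $\cL$ are needed to write down these relations, the last one on generators of $\cL'$. By Lemma \ref{le:admissible}(1), there is a subalgebra $\cH$, generated by finitely many homogeneous elements with degrees outside $K$, that contains these elements, $\cL'$ and the letters of $w_0$. The three relations then hold with $\cR$ replaced by the associative subalgebra $\cB$ generated by $\cH$.

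The ideal $\cB w_0\cB$ is spanned by words that visit $E$ from suitable starting points. Words that visit more than $|E|$ points vanish in $\cR$. By Lemma \ref{le:admissible}(2) and Proposition \ref{pr:rewriting}, with $\cP=0$, there is $N$ such that $\cB w_0\cB$ lies in the span of the products of at most $N$ elements of $\cH$.

Let $\cQ$ be the quotient of $\cB$ by an ideal maximal among those not containing $y$, and let $\cT$ be the ideal of $\cQ$ generated by $y$. It is a minimal ideal and $\cT^2\ne0$, so it is a simple algebra. (The annihilators of $\cT$ in $\cT$ are zero, so any nonzero ideal $\cJ$ of $\cT$ contains the nonzero ideal $\cT\cJ\cT$ of $\cQ$.) By Proposition \ref{pr:codim}, $\cH$ satisfies an identity. As $\cT$ lies in the image of $\cB w_0\cB$, Theorem \ref{th:length} applies. The image of $\cL'$ is contained in $\cT$, so its span over the centroid of $\cT$ is finite-dimensional.
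\end{proof}

The proof of the next lemma follows the ideas of Block's description of minimal ideals \cite{Bl}.

\begin{lemma}\label{le:minimal}
Let $\cI$ be a perfect minimal graded ideal of a finite-dimensional $G$-graded Lie algebra $\cH$, and assume that the support of $\cI$ generates $G$. Let $\cS=\cI/\cJ$ be a graded-simple quotient of $\cI$, and let $G'$ be the subgroup generated by its support.
\begin{enumerate}
\item The Lie algebra $\cI$ embeds in $\cS\otimes C$, for a unital commutative associative algebra $C$.
\item For each $s\in G$ there is $t\in G'$ with $\dim\cS_t\le\dim\cI_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\{z\in\cI\mid U(\cH)\cdot z\subseteq\cJ\}$ is a graded ideal of $\cH$ inside $\cJ$, so it is zero. Hence $z\mapsto(u\mapsto u\cdot z+\cJ)$ embeds $\cI$ in $\Hom(U(\cH),\cS)=\cS\otimes U(\cH)^*$. By the Leibniz rule this is a homomorphism for the convolution product on $U(\cH)^*$, which proves (1).

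Let $\cP$ be the normalizer of $\cJ$ in $\cH$, and let $\Gamma=\{g\in G\mid\cH_g\not\subseteq\cP\}$. The components of $\cI$ with degree outside $G'$ lie in $\cJ$. By the Poincar\'e--Birkhoff--Witt theorem, $U(\cH)$ is generated as a left $U(\cP)$-module by words whose letters have degrees in $\Gamma$. So if $z\in\cI$ is homogeneous of degree outside $G'\langle\Gamma\rangle$, then $U(\cH)\cdot z\subseteq\cJ$ and $z=0$. Thus $G=G'\langle\Gamma\rangle$, and we can write
\[
t=s\,g_1^{a_1}\cdots g_r^{a_r}\in G',
\]
with $0\le a_i<n$ and with the $g_i\in\Gamma$ in different cosets of $G'$. If $a=\sum a_i$ is zero, (2) is clear.

Otherwise choose $x_i\in\cH_{g_i}\setminus\cP$. The map $\delta_i:\cJ\to\cS$, $z\mapsto[x_i,z]+\cJ$, is a nonzero homomorphism of $\cI$-modules of degree $g_i$. It is therefore surjective. As $\cS$ is perfect, $\cS_t$ is spanned by commutators $[v_1,\dots,v_a]$ of nonzero homogeneous elements. Given one of them, choose homogeneous $z_j\in\cJ$ with $\delta_{i(j)}(z_j)=v_j$, where $i(j)$ takes each value $i$ exactly $a_i$ times. Then $[z_1,\dots,z_a]\in\cI_s$, and
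\[
(\ad x_1)^{a_1}\cdots(\ad x_r)^{a_r}[z_1,\dots,z_a]+\cJ=a_1!\cdots a_r!\,[v_1,\dots,v_a].
\]
Indeed, a term of the Leibniz expansion lies in $\cJ$ unless each $z_j$ receives exactly one derivation. Moreover, $[x_i,z_j]\in\cJ$ for $i\ne i(j)$, because its degree is outside $G'$. The factorials are nonzero by \eqref{eq:char}, so $\cI_s$ maps onto $\cS_t$.
\end{proof}

We recall the result of \cite{E}. Let $G$ now be any abelian group, let $\cL$ be a $G$-graded-central-simple algebra, let $H$ be the support of its centroid, and let $\pi:G\to\overline G=G/H$ be the projection. Then $\cL$ is graded-isomorphic to a \emph{cocycle twisted loop algebra}
\[
L_\pi^\tau(\cA)=\bigoplus_{g\in G}\cA_{\pi(g)}\otimes g\subseteq\cA\otimes_\FF\FF^\tau G.
\]
Here $\cA$ is central simple and $\overline G$-graded, $\tau:G\times G\to\FF^\times$ is a symmetric $2$-cocycle, and $\FF^\tau G$ is the twisted group algebra. If $\cL$ is a Lie algebra, so is $\cA$.

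\begin{theorem}\label{th:main}
Let $G$ be an abelian group and let $\cL$ be a $G$-graded-central-simple Lie algebra whose support generates $G$. Let $H$ be the support of its centroid. Assume that $\overline G=G/H$ is finite, and that $\chr\FF$ is $0$ or at least $\max\{5,\exp\overline G\}$. Then the following conditions are equivalent:
\begin{enumerate}
\item The component $\cL_e$ is finite-dimensional.
\item The component $\cL_e$ satisfies an identity, and $\cL_s$ is finite-dimensional, possibly zero, for some $s\in G$.
\item The algebra $\cL$ is graded-isomorphic to $L_\pi^\tau(\cA)$, for a symmetric $2$-cocycle $\tau$ and a finite-dimensional central simple $\overline G$-graded Lie algebra $\cA$.
\end{enumerate}
If the identity in \textup{(2)} has degree $d$ and $m=\dim\cL_s$, then $\dim\cA\le D(|\overline G|,m,d)$. In particular, $\dim\cA$ is bounded in terms of $|\overline G|$ and $\dim\cL_e$.
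\end{theorem}

\begin{proof}
Clearly (3) implies (1). A Lie algebra of dimension $m$ satisfies \eqref{eq:identity} with $k=m+1$ and $\alpha_\sigma=\sgn\sigma$. So (1) implies (2), with $d=\dim\cL_e+2$.

Assume (2), and write $\cL$ as $L_\pi^\tau(\cA)$. Then $\dim\cA_{\pi(s)}=m$, the neutral component of $\cA$ is isomorphic to $\cL_e$, and the support of $\cA$ generates $\overline G$. We may thus suppose that $G$ is finite and $\cL$ is central simple. We must prove that $\dim\cL\le D=D(|G|,m,d)$.

Suppose that $y_0,\dots,y_D$ are linearly independent homogeneous elements. Choose homogeneous $z_0,\dots,z_D$ with $y=[z_0,\dots,z_D]\ne0$. By the density theorem, there are $a_i$ in the associative algebra generated by $\ad\cL$ with $a_i(y_j)=\delta_{ij}z_i$. Then
\begin{equation}\label{eq:capelli}
y=\sum_{\sigma}\sgn(\sigma)\,\bigl[a_0(y_{\sigma(0)}),\dots,a_D(y_{\sigma(D)})\bigr].
\end{equation}
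Let $X$ be a finite set of nonzero homogeneous elements such that $X$ contains the $y_j$, the degrees of its elements generate $G$, and the $a_i$ are polynomials in $\ad X$. Since $\cL$ is simple, there is a finitely generated graded subalgebra $\cL'\supseteq X$ in which $y$ and each element of $X$ generate one and the same ideal, and this ideal is perfect.

Proposition \ref{pr:residual} gives $\psi:\cL'\to\mathfrak g$ with $\psi(y)\ne0$, where $\mathfrak g$ is finite-dimensional over a field $\KK\supseteq\FF$. We may take $\KK$ algebraically closed. Map $\cL'$ to $\mathfrak g\otimes_\KK\KK G$ by $z\mapsto\psi(z)\otimes g$ for $z\in\cL'_g$, and take the $\KK$-span of the image. Let $\cH$ be the quotient of this span by a graded ideal maximal among those not containing the image of $y$.

Then $\cH$ is a finite-dimensional $G$-graded Lie algebra over $\KK$, $\dim_\KK\cH_s\le m$, and $\cH_e$ satisfies an identity of degree $d$. The image of $y$ generates a minimal graded ideal $\cI$, which is perfect. The elements of $X$ have nonzero images in $\cI$, so the support of $\cI$ generates $G$.

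Let $\cS$ be a graded-simple quotient of $\cI$. By Lemma \ref{le:minimal}(2) and Corollary \ref{co:finite}, $\dim_\KK\cS\le D$. By Lemma \ref{le:minimal}(1), \eqref{eq:capelli} can be evaluated in $\cS\otimes C$. There its right-hand side is $C$-multilinear and alternating in $D+1$ elements of a free $C$-module of rank at most $D$, so it vanishes. But the image of $y$ is not zero, a contradiction.
\end{proof}

\begin{remark}
The passage from finitely generated subalgebras to simple sections is modelled on the theory of locally finite simple Lie algebras of Bahturin and Strade \cite{BS}. Proposition \ref{pr:residual} takes the place of their hypothesis of local finiteness.
\end{remark}

\begin{remark}
The finiteness of $\overline G$ is needed, as the Witt algebra in characteristic $0$ shows. So is the identity in (2): the simple Lie algebra of traceless finitary matrices has a $\ZZ$-grading with support $\{-1,0,1\}$, and its reduction modulo $4$ has a zero component.
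\end{remark}

\section{The modular case}\label{se:modular}

The restriction involving the exponent is automatic for elementary abelian $p$-groups in characteristic $p$. These are the groups that grade by eigenspaces of derivations. A derivation is called \emph{algebraic} if it is annihilated by a nonzero polynomial.

\begin{corollary}\label{co:derivations}
Let $\cL$ be a central simple Lie algebra over a field of characteristic different from $2$ and $3$. If finitely many commuting algebraic derivations of $\cL$ have a finite-dimensional common kernel, then $\cL$ is finite-dimensional.
\end{corollary}

\begin{proof}
We may extend scalars to an algebraically closed field. The common generalized eigenspaces of the $r$ derivations form a grading with finite support. Let $G$ be the additive subgroup of $\FF^r$ that the support generates. On the neutral component the derivations are commuting nilpotent operators with finite-dimensional common kernel, so this component is finite-dimensional. In characteristic $p$, the group $G$ is finite of exponent at most $p$. In characteristic $0$, replace $G$ by a finite quotient in which no nonzero element of the support becomes trivial. In both cases Theorem \ref{th:main} applies.
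\end{proof}

\begin{corollary}\label{co:Z}
Let $\cL$ be a central simple Lie algebra that satisfies an identity and has a nontrivial $\ZZ$-grading supported on $k$ consecutive integers. If $\chr\FF$ is $0$ or at least $\max\{5,k+1\}$, then $\cL$ is finite-dimensional.
\end{corollary}

\begin{proof}
Divide the degrees by their greatest common divisor and reduce modulo $k+1$. The resulting grading has a zero component, so condition (2) of Theorem \ref{th:main} holds.
\end{proof}

For support in $[-r,r]$ this only requires characteristic at least $2r+3$, whereas the description in \cite{Z} requires $4r+1$. The next example shows that neither the bound $k+1$ nor the bound $\exp\overline G$ in Theorem \ref{th:main} can be lowered by one.

\begin{example}\label{ex:sharp}
Let $\FF$ be algebraically closed of characteristic $p\ge5$. Consider the divided power algebra with basis $u^{(i)}v^{(j)}$, $0\le i<p$, $j\ge0$, and Poisson bracket $\{f,g\}=\partial_uf\,\partial_vg-\partial_vf\,\partial_ug$. Let $\cL$ be its quotient by the constants. This is the union of the simple Hamiltonian algebras $H(2;(1,r))^{(2)}$, $r\ge1$ (see \cite{St}). So $\cL$ is central simple and infinite-dimensional.

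Assigning degree $i+j-2$ to $u^{(i)}v^{(j)}$ gives a $\ZZ$-grading with finite-dimensional components and lowest degree $-1$. For large $k$, the values of the polynomial in \eqref{eq:identity} with $\alpha_\sigma=\sgn\sigma$ lie in the part of positive degree. They span an ideal, so they vanish, and $\cL$ satisfies an identity.

Assigning instead degree $i-1$ gives a $\ZZ$-grading supported on the $p$ integers $-1,\dots,p-2$. Its reduction modulo $p+1$ satisfies condition (2) of Theorem \ref{th:main}, but not condition (3).
\end{example}

\begin{remark}
The neutral component in Example \ref{ex:sharp} is infinite-dimensional. We do not know whether (1) implies (3) in Theorem \ref{th:main} for all groups when $0<\chr\FF<\exp\overline G$. Characteristics $2$ and $3$ also remain open. Under \eqref{eq:char}, they are excluded only by Lemma \ref{le:classification}.
\end{remark}

\end{document}
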